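\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Fullness theorems for line bundles]{Fullness theorems for line bundles on products of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is an open question whether every exceptional sequence of line bundles of maximal length on a product of projective spaces generates the derived category. The answer is known to be positive for two factors, and for three projective lines. We prove fullness for any number of factors under a combinatorial hypothesis that places no bound on the degrees. On $(\PP^1)^r$, for instance, it is enough that in all but three coordinates the list of degrees have no subsequence $c,c+1,c+2$. The question is not settled here in general.
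\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety whose Grothendieck group has finite rank $N$. An exceptional sequence in the bounded derived category $\D(X)$ has at most $N$ terms. It is called \emph{maximal} if it has exactly $N$, and \emph{full} if it generates $\D(X)$. Kuznetsov conjectured that if one full sequence exists, then all maximal sequences are full~\cite[Conjecture~1.10]{kuz}. Krah~\cite{krah} disproved this with a sequence of line bundles on a rational surface. Thus fullness cannot be read off from the Grothendieck group, even for line bundles.

For line bundles on products of projective spaces, the conjecture remains open. Altmann and Altmann~\cite{aa} took up the case of $(\PP^1)^r$ and proved it for $r=3$. Altmann and Witt~\cite{aw} proved it for toric varieties of Picard rank two, and in particular for two factors. Related varieties are treated in~\cite{ahw,yang}. A feature of the two-factor case is that a maximal sequence always has bounded width in one coordinate. From four factors on, all the widths can be arbitrarily large at once (Section~\ref{sect:example}).

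Our results apply to any number of factors. By the K\"unneth formula, the semiorthogonality of each pair of line bundles is due to some factor, and we may color the pair by that factor. Call a factor $\PP^n$ \emph{short} if there is no increasing path with $n+1$ edges of its color. The main result, Theorem~\ref{thm:full}, implies that a maximal sequence is full whenever all factors but two are short. When every factor is short, Theorem~\ref{thm:fill} says more: every line bundle can be reached from the sequence using only the Koszul complexes of the factors. This is the notion of generation used in~\cite{aa,aw}.

These theorems fall short of the whole conjecture, since a factor need not be short for any coloring (Remark~\ref{rmk:limit}).

The proof is an induction on the number of factors. Sorting the bundles by their degree on $\PP^n$ modulo $n+1$ gives $n+1$ maximal sequences on the remaining factors. We show by an exchange argument that a short factor gives a further maximal sequence for each integer. The fullness of these additional sequences lets us generate the category by working backward from the last bundle. The exchange is reminiscent of the replacement argument for cube tilings~\cite{perron}, although no result about tilings is used.

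Section~\ref{sect:prelim} collects definitions and standard facts. The counting argument occupies Section~\ref{sect:sources}. The two theorems are proved in Sections~\ref{sect:full} and~\ref{sect:fill}, and Section~\ref{sect:example} contains an example.

\section{Preliminaries and Notation}
\label{sect:prelim}

All varieties are smooth and projective over $\C$, with Grothendieck group of finite rank. We write $N(X)$ for this rank, and $\Hom^\bullet(E,F)$ for $\bigoplus_k\Hom(E,F[k])$. Intervals $[a,b]$ consist of integers.

\subsection{Exceptional sequences}

A sequence $(E_1,\dots,E_m)$ in $\D(X)$ is \emph{exceptional} if $\Hom^\bullet(E_i,E_i)=\C$ for all $i$, and $\Hom^\bullet(E_j,E_i)=0$ for $i<j$. The Euler form is unitriangular on the classes $[E_i]$, so $m\le N(X)$. Angle brackets denote the triangulated subcategory generated by a set of objects.

\begin{lem}\label{lem:tail}
Let $(E_1,\dots,E_m)$ be a full exceptional sequence. If $\Hom^\bullet(E,E_i)=0$ for all $i\le j$, then $E\in\langle E_{j+1},\dots,E_m\rangle$.
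\end{lem}
\begin{proof}
This is standard~\cite{bondal}. There is a triangle $E'\to E\to E''\to$ with $E'\in\langle E_{j+1},\dots,E_m\rangle$ and $E''\in\langle E_1,\dots,E_j\rangle$. Both $\Hom^\bullet(E,E'')$ and $\Hom^\bullet(E',E'')$ vanish, so $E''=0$.
\end{proof}

By Beilinson's theorem~\cite{bei}, any $n+1$ consecutive line bundles on $\PP^n$ generate $\D(\PP^n)$. By the projective bundle formula~\cite{orlov}, $N(Y\times\PP^n)=(n+1)N(Y)$, and $\D(Y\times\PP^n)$ is generated by the objects $E\boxtimes\cO(c)$ with $E\in\D(Y)$ and $c\in\Z$.

\subsection{Known cases}
\label{sect:known}

We say that $Y$ has the \emph{fullness property} if every maximal exceptional sequence of line bundles on $Y$ is full. A point and a projective space have this property. So do toric varieties of Picard rank two~\cite{aw}, and so does $(\PP^1)^3$~\cite[Theorem~1.1]{aa}.

\subsection{Colorings}
\label{sect:color}

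Let $X=Y\times\PP^{n_1}\times\dots\times\PP^{n_r}$, where all $n_\nu\ge1$. An exceptional sequence of line bundles on $X$ has the form
\[
L_i=M_i\boxtimes\cO(a_i^1)\boxtimes\dots\boxtimes\cO(a_i^r),\qquad 1\le i\le m,
\]
with $M_i$ a line bundle on $Y$. The bundle $\cO(-d)$ on $\PP^n$ has no cohomology exactly when $d\in[1,n]$. Hence, by the K\"unneth formula, each pair $i<j$ satisfies at least one of the following conditions:
\begin{itemize}
\item[$(0)$] $\Hom^\bullet(M_j,M_i)=0$;
\item[$(\nu)$] $a_j^\nu-a_i^\nu\in[1,n_\nu]$, where $1\le\nu\le r$.
\end{itemize}
Conversely, these conditions imply that the sequence is exceptional, provided $\cO_Y$ is exceptional.

\begin{defn}
A \emph{coloring} assigns to each pair $i<j$ a number $\nu\in[0,r]$ for which condition $(\nu)$ holds. A color $\nu\ge1$ is \emph{short} if there are no indices $i_0<i_1<\dots<i_{n_\nu+1}$ such that all the pairs $(i_{k-1},i_k)$ have color $\nu$. It is \emph{narrow} if all the degrees $a_i^\nu$ lie among $n_\nu+2$ consecutive integers.
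\end{defn}

Both properties pass to subsequences. Narrow colors are elementary to deal with, and we include them only because they can be mixed freely with short ones.

\section{Sources and Free Sets}
\label{sect:sources}

This section is purely combinatorial. Fix positive integers $n$ and $N$, and let $I=[1,(n+1)N]$. Suppose we are given integers $(c_i)_{i\in I}$ and a relation $\to$ on $I$. A subset of $I$ is \emph{free} if it contains no pair $i\to j$. We assume the following:
\begin{enumerate}
\item[(A1)] If $i\to j$, then $i<j$ and $c_j-c_i\in[1,n]$.
\item[(A2)] Every free set has at most $N$ elements.
\end{enumerate}
In the applications, $i\to j$ will mean that the pair has a given color.

\begin{lem}\label{lem:residue}
For each $c\in\Z$, the set $R_c=\{i\in I\mid c_i\equiv c \bmod n+1\}$ is free and has exactly $N$ elements.
\end{lem}
\begin{proof}
It is free by (A1). The sets $R_0,\dots,R_n$ partition $I$, and each has at most $N$ elements by (A2).
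\end{proof}

An index $s$ is a \emph{source} if there is no $i$ with $i\to s$. Let $S$ be the set of sources. For the rest of the section, we also assume:
\begin{enumerate}
\item[(A3)] There is no path $i_0\to i_1\to\dots\to i_{n+1}$.
\end{enumerate}

\begin{lem}\label{lem:sources}
The set $S$ is free and has exactly $N$ elements.
\end{lem}
\begin{proof}
We use the usual labeling by longest paths. Let $h(i)$ be the greatest number of arrows in a path ending at $i$. By (A3), $h$ takes values in $[0,n]$. If $i\to j$, then $h(i)<h(j)$, so the $n+1$ level sets of $h$ are free. By (A2), each has exactly $N$ elements. Finally, $S=h^{-1}(0)$.
\end{proof}

For $c\in\Z$, put
\[
A_c=\{i\in I\mid c_i=c\},\qquad
S_c=\{s\in S\mid c_s\in[c-n,c]\},\qquad
T_c=A_c\sqcup(S\smallsetminus S_c).
\]
The union is disjoint because a source of degree $c$ belongs to $S_c$.

\begin{prop}\label{prop:exchange}
For each $c\in\Z$, the set $T_c$ is free and has exactly $N$ elements.
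\end{prop}
\begin{proof}
Suppose $i\to j$ with $i,j\in T_c$. As $j$ is not a source, $c_j=c$, and then $c_i\in[c-n,c-1]$. No element of $T_c$ has such a degree. Thus $T_c$ is free, and $|T_c|\le N$.

By Lemma~\ref{lem:sources}, $|T_c|=N+|A_c|-|S_c|$, so it remains to prove that $|S_c|\le|A_c|$. For this we make the opposite exchange, and consider
\[
T'_c=(R_c\smallsetminus A_c)\sqcup S_c.
\]
This union is disjoint, since $c$ is the only integer in $[c-n,c]$ that is congruent to $c$ modulo $n+1$.

We claim that $T'_c$ is free. Suppose $i\to j$ with $i,j\in T'_c$. Then $j$ is not a source, so $j\in R_c\smallsetminus A_c$. Since $R_c$ is free, we must have $i\in S_c$. By (A1), $c_j\in[c-n+1,c+n]$. Together with $c_j\equiv c$, this forces $c_j=c$, a contradiction.

By (A2) and Lemma~\ref{lem:residue}, we now have $N-|A_c|+|S_c|=|T'_c|\le N$, as required.
\end{proof}

\section{The Fullness Theorem}
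\label{sect:full}

We first show how to remove one projective space. Here the objects on the other factor need not be line bundles.

\begin{prop}\label{prop:step}
Let $Z$ be a variety, let $N=N(Z)$, and let $I=[1,(n+1)N]$. Let $(E_i)_{i\in I}$ be exceptional objects of $\D(Z)$, let $(c_i)_{i\in I}$ be integers, and let $\to$ be a relation satisfying \textup{(A1)}. Assume that:
\begin{enumerate}
\item If $i<j$ and $i\not\to j$, then $\Hom^\bullet(E_j,E_i)=0$.
\item For each free set $T$ with $N$ elements, the objects $(E_i)_{i\in T}$ generate $\D(Z)$.
\item Either \textup{(A3)} holds, or the $c_i$ lie among $n+2$ consecutive integers.
\end{enumerate}
Then the objects $E_i\boxtimes\cO(c_i)$ generate $\D(Z\times\PP^n)$.
\end{prop}
\begin{proof}
By (1), every free set, taken in increasing order, indexes an exceptional sequence on $Z$. So (A2) holds.

Let $\cT=\langle E_i\boxtimes\cO(c_i)\mid i\in I\rangle$. Call an index $i$ \emph{complete} if $E_i\boxtimes\cO(c)\in\cT$ for all $c\in\Z$. By Beilinson's theorem, it is enough to check this for $n+1$ consecutive values of $c$. In view of (2) and the projective bundle formula, it suffices to find a free set consisting of $N$ complete indices.

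Suppose first that (A3) holds. By Lemma~\ref{lem:sources}, it is enough to prove that every source is complete. We argue by descending induction. Let $s$ be a source, and assume that all sources $s'>s$ are complete.

Fix $c\in[c_s+1,c_s+n]$. Then $s$ lies in $S_c$ but not in $A_c$, so $s\notin T_c$. By Proposition~\ref{prop:exchange} and (2), the sequence $(E_i)_{i\in T_c}$ is a full exceptional sequence. Since $s$ is a source, (1) gives $\Hom^\bullet(E_s,E_i)=0$ for every $i<s$. Lemma~\ref{lem:tail} therefore shows that
\begin{equation}\label{eqn:tail}
E_s\in\langle E_i\mid i\in T_c,\ i>s\rangle.
\end{equation}
An index $i$ occurring here either has $c_i=c$, or is a source greater than $s$ and hence complete. In both cases, $E_i\boxtimes\cO(c)\in\cT$. Applying the exact functor $(-)\boxtimes\cO(c)$ to~\eqref{eqn:tail}, we get $E_s\boxtimes\cO(c)\in\cT$. The same holds for $c=c_s$ by the definition of $\cT$. Thus $s$ is complete.

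Suppose instead that the $c_i$ lie among $n+2$ consecutive integers. After a twist, we may assume that they lie in $[0,n+1]$. For $c\in[1,n]$ we have $R_c=A_c$, so Lemma~\ref{lem:residue} and (2) give $\D(Z)\boxtimes\cO(c)\subset\cT$. An index in $R_0$ has degree $0$ or $n+1$, and is therefore complete. By Lemma~\ref{lem:residue}, $R_0$ is the desired free set.
\end{proof}

\begin{thm}[Fullness]\label{thm:full}
Let $Y$ have the fullness property, and let $X=Y\times\PP^{n_1}\times\dots\times\PP^{n_r}$. Suppose a maximal exceptional sequence of line bundles on $X$ has a coloring in which each of the colors $1,\dots,r$ is short or narrow. Then the sequence is full.
\end{thm}

No condition is placed on the color $0$.

\begin{proof}
We use induction on $r$. The case $r=0$ is the hypothesis on $Y$. For $r\ge1$, write $X=Z\times\PP^{n_r}$ and $L_i=E_i\boxtimes\cO(c_i)$. Each $E_i$ is exceptional by the K\"unneth formula. Let $i\to j$ mean that $i<j$ and that this pair has color $r$. Then (A1) and conditions (1) and (3) of Proposition~\ref{prop:step} hold, with $n=n_r$.

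To check condition (2), let $T$ be a free set with $N(Z)$ elements. All pairs in $T$ have colors in $[0,r-1]$. Thus $(E_i)_{i\in T}$ is a maximal exceptional sequence of line bundles on $Z$, and it inherits a coloring in which each of $1,\dots,r-1$ is short or narrow. It is full by induction, so Proposition~\ref{prop:step} applies.
\end{proof}

Shortness can often be checked from one coordinate alone. Define a \emph{long run} in the coordinate $\nu$ to be a list of indices $i_0<\dots<i_{n_\nu+1}$ such that $a^\nu_{i_k}-a^\nu_{i_{k-1}}\in[1,n_\nu]$ for all $k$. For a factor $\PP^1$, this is a subsequence of degrees $c,c+1,c+2$.

\begin{cor}\label{cor:runs}
A maximal exceptional sequence of line bundles on a product of projective spaces is full if at most two coordinates have a long run. On $(\PP^1)^r$, it is full if at most three coordinates have a long run.
\end{cor}
\begin{proof}
Let $Y$ be the product of the factors that have a long run. It has the fullness property by Section~\ref{sect:known}. The remaining factors are short for every coloring.
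\end{proof}

\begin{rmk}\label{rmk:limit}
A given factor may fail to be short or narrow for every coloring. On $(\PP^1)^3$, consider the maximal exceptional sequence with degrees
\begin{gather*}
(0,0,0),\ (1,5,0),\ (1,6,0),\ (2,1,0),\\
(10,0,1),\ (11,5,1),\ (11,6,1),\ (12,1,1).
\end{gather*}
The first color is not narrow. It is also forced on both edges of the path $(0,0,0)$, $(1,5,0)$, $(2,1,0)$, so it is not short. In such a situation there may be too few sources, and the sets $T_c$ need not be maximal. Our argument does not apply to a sequence in which every factor behaves in this way.
\end{rmk}

\section{The Line-Filling Theorem}
\label{sect:fill}

In this section $Y$ is a point, so a line bundle is a vector in $\Z^r$, and the color $0$ does not occur. For $a,b\in\Z^r$, write $a\prec b$ if $b^\nu-a^\nu\in[1,n_\nu]$ for some $\nu$. This relation, which is not transitive, says that $\Hom^\bullet(\cO(b),\cO(a))=0$.

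Following~\cite{aa,aw}, call a subset of $\Z^r$ \emph{closed} if, whenever it contains $n_\nu+1$ consecutive points of a line parallel to the $\nu$th axis, it contains the whole line. Let $\cl(B)$ be the smallest closed set containing $B$. The bundles in $\cl(B)$ are those obtained from $B$ by repeated use of the Koszul complexes of the factors. We prove the following refinement of Lemma~\ref{lem:tail}.

\begin{thm}[Line Filling]\label{thm:fill}
Let $(a_1,\dots,a_m)$ be a maximal exceptional sequence on $\PP^{n_1}\times\dots\times\PP^{n_r}$ that has a coloring in which all colors are short. Let $b\in\Z^r$ and $0\le j\le m$. If $a_i\prec b$ for all $i\le j$, then $b\in\cl\{a_{j+1},\dots,a_m\}$. In particular, $\cl\{a_1,\dots,a_m\}=\Z^r$.
\end{thm}
\begin{proof}
We use induction on $r$. If $r=0$, then $m=1$ and the relation $\prec$ is empty, so $j=0$ and the claim is clear.

Let $r\ge1$. Put $n=n_r$, write $a_i=(e_i,c_i)\in\Z^{r-1}\times\Z$, and let $\to$ be given by the color $r$. As in Section~\ref{sect:full}, conditions (A1)--(A3) hold. By Proposition~\ref{prop:exchange}, the inductive hypothesis applies to each sequence $(e_i)_{i\in T_c}$. Let $C_j=\cl\{a_{j+1},\dots,a_m\}$.

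We first observe that a point $(e,c)$ lies in $C_j$ if the following two conditions hold:
\begin{enumerate}
\item $e_i\prec e$ for all $i\in T_c$ with $i\le j$.
\item $\{e_i\}\times\Z\subset C_j$ for all $i\in S\smallsetminus S_c$ with $i>j$.
\end{enumerate}
Indeed, the slice $\{e'\mid(e',c)\in C_j\}$ is closed in $\Z^{r-1}$. By (2) and the definition of $T_c$, it contains $e_i$ for all $i\in T_c$ with $i>j$. By (1) and the inductive hypothesis, it contains $e$.

Next, we show by descending induction that $\{e_s\}\times\Z\subset C_{s-1}$ for each source $s$. Let $c\in[c_s+1,c_s+n]$, and apply the observation with $e=e_s$ and $j=s-1$. Condition (1) holds because no pair $(i,s)$ has color $r$. Since $s\in S_c$, condition (2) concerns only sources greater than $s$, and so holds by induction. Thus $C_{s-1}$ contains $(e_s,c)$ for all $c\in[c_s,c_s+n]$, and hence the whole line.

Finally, let $b=(e,c)$ and $j$ be as in the theorem. Condition (2) holds by the preceding paragraph. If $i\in T_c$, then $c-c_i\notin[1,n]$, so $a_i\prec b$ implies $e_i\prec e$. This gives condition (1), and therefore $b\in C_j$.
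\end{proof}

\section{An Example}
\label{sect:example}

We show that for $r\ge4$, the theorems apply to sequences on $(\PP^1)^r$ of arbitrarily large width in all coordinates. List the subsets of $[1,r]$, beginning with the \emph{initial} sets
\[
\varnothing,\ \{1\},\ \{2\},\ \{1,2\},\ \{3\},\ \{2,3\},\ \dots,\ \{r\},\ \{r-1,r\}.
\]
Continue with the other subsets in order of cardinality, and end with $[1,r-1]$ and $[1,r]$. This order refines inclusion. Define disjoint pairs
\[
\Pi_\nu=\bigl\{\{\nu+1\},\{\nu,\nu+1\}\bigr\}\quad(\nu<r),
\qquad
\Pi_r=\bigl\{[1,r-1],[1,r]\bigr\}.
\]
Fix $d\ge3$. Let $a_J\in\Z^r$ be the indicator vector of $J$, with $d$ added to the $\nu$th coordinate if $J\in\Pi_\nu$.

We claim that $(a_J)$ is exceptional. For $J$ preceding $K$, it is enough to find $\nu\in K\smallsetminus J$ such that $\Pi_\nu$ contains both or neither of $J$ and $K$. If $\{J,K\}=\Pi_\nu$, we take this $\nu$. Otherwise, there are three cases.
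\begin{enumerate}
\item If $K$ is initial, take $\nu=\max K$.
\item If $K$ is not initial and $K\ne[1,r]$, then any $\nu\in K\smallsetminus J$ will do, unless $J=\{\nu+1\}$. In that case $K\not\subset\{\nu,\nu+1\}$, so $K\smallsetminus J$ has another element, and we take that one.
\item If $K=[1,r]$, take $\nu\in[1,r-1]\smallsetminus J$ with $J\ne\{\nu+1\}$. This is possible because $J\ne[1,r-1]$ and $r-1\ge3$.
\end{enumerate}

The sequence has $2^r$ terms, so it is maximal. Every coordinate takes exactly the four values $0,1,d,d+1$. No color is narrow, but no coordinate has a long run. By Theorems~\ref{thm:full} and~\ref{thm:fill}, the sequence is full and fills $\Z^r$.

\end{document}
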